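\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\nP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\bN}{\mathbf N}
\newcommand{\bF}{\mathbf F}
\newcommand{\bv}{\mathbf v}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial_\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the local theory of gravity-capillary water waves with point vortices}
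\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wan's a priori energy estimate ($s>0$) and local well-posedness theorem ($s>\frac32$) for two-dimensional deep gravity-capillary water waves with point vortices. Our energy is the Sobolev norm of the unknowns after multiplication by two explicit weights, and it needs no cubic corrections. One paralinearization gives both the tame estimate and the estimate for differences of solutions. We also show that the norm bound in Wan's separate statement on cubic lifespans cannot hold as formulated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the initial value problem for a planar ideal fluid whose vorticity is concentrated at finitely many points. The fluid fills an infinitely deep domain $\Omega_t\subset\C$ below an asymptotically flat curve $\Gamma_t$. Its velocity $\bv$ has the form
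\[
\bar\bv(t,z)=\cR(t,z)+\sum_{j=1}^N\frac{\lambda_j}{2\pi i\,(z-z_j(t))},
\qquad \cR\ \text{holomorphic in }\Omega_t .
\]
The strengths $\lambda_j$ are real. We take them to be nonzero, since a vortex of strength zero is just a fluid particle. Away from the points $z_j$,
\[
\bv_t+\bv\cdot\nabla\bv=-\nabla p-g\mathbf e_y,\qquad g\ge0 .
\]
The curve $\Gamma_t$ moves with the fluid, and on it $p=-\sigma\kappa$, where $\kappa$ is the curvature and $\sigma>0$. Each $z_j$ moves with the velocity that remains when its own pole is removed.

For irrotational flows with surface tension, Alazard, Burq and Zuily \cite{ABZ1} based the local theory on a paradifferential symmetrization. De Poyferr\'e and Nguyen \cite{dPN} made that reduction tame and derived a blow-up criterion in H\"older norms. Ifrim and Tataru \cite{IT} studied the problem in holomorphic coordinates.

With point vortices and $\sigma=0$, the Cauchy problem was solved by Su \cite{Su}; see Su--Su--Wang \cite{SSW} for global solutions. For $\sigma>0$, the energy estimate and local well-posedness are due to Wan \cite[Theorems 1.1 and 1.2]{W}, and we know of no other proof. That proof decomposes the vortex terms at their poles, estimates several auxiliary functions, and takes the paralinearization of the curvature from \cite{W2}. It then cancels the subprincipal terms by adding two cubic corrections to the energy. We give a proof whose only outside ingredients are textbook paraproduct, product and Moser estimates.

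\subsection{Water waves in holomorphic coordinates}

We use the coordinates of Hunter--Ifrim--Tataru \cite{HIT}. A function on $\R$ is called \emph{holomorphic} if its spectrum lies in $(-\infty,0]$, and we identify it with its extension to the lower half-plane. The projection onto negative frequencies is $\nP$. Let $Z=\al+W$ be the conformal map from the lower half-plane onto $\Omega_t$, and let $R=\cR\circ Z$. Put
\[
Y=\frac1{Z_\al}=\rho e^{-i\theta}\quad(\rho=|Y|),\qquad
\ell=YW_{\al\al},\qquad \kappa=\rho\Im\ell,
\]
\[
K_j=\frac1{2\pi i\,(Z-z_j)},\qquad
V=R+\sum_j\lambda_jK_j,\qquad \Psi=\sum_j\lambda_j\dot z_jK_j .
\]
As shown in Section \ref{s:derive}, the equations of motion are
\begin{equation}\label{WW}
\left\{
\begin{aligned}
W_t&=-FZ_\al, & F&:=\nP(\bar YV-Y\bar V),\\
R_t&=-FR_\al+YG, & G&:=\nP\pa\big(2\sigma\kappa-|V|^2+2\Re\Psi\big)+igW_\al,\\
\overline{\dot z_j}&=-\int_\R RZ_\al K_j\,d\al+\sum_{k\ne j}\frac{\lambda_k}{2\pi i\,(z_j-z_k)}.\hspace{-8em}
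\end{aligned}\right.
\end{equation}
In $\Psi$, the symbol $\dot z_j$ stands for the expression given by the third equation.

Let $X^s$ be the space of holomorphic pairs in $H^{s+\frac32}\times H^s$. The norm of $u=(W,R)$ in $X^s$ is equivalent to the norm $\|(W_\al,R)\|_{H^{s+1/2}\times H^s}+\|Z-\al\|_{L^2}$ used in \cite{W}. A state $U=(u,z_1,\dots,z_N)$ is \emph{admissible} if
\begin{itemize}
\item $Z_\al$ has no zero in the closed lower half-plane;
\item the $z_j$ are distinct, and $Z$ takes each value $z_j$ exactly once in the closed lower half-plane, at an interior point.
\end{itemize}
Every physical configuration is admissible. Solutions are always understood to be admissible at each time.

\subsection{Main results}

Fix $0<\epsilon<\frac12$ and write $C^\mu$ for the Zygmund spaces. With $\Theta=\sum_j|\lambda_j|+\max_{j\ne k}|\lambda_j|/|z_j-z_k|$, the control norms of \cite{W} are
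\begin{align*}
\A_0&=\|W_\al\|_{C^\epsilon}+\|R\|_{C^{-1/2+\epsilon}}+\|W\|_{L^\infty}+\Theta,\\
\A_1&=\|W_\al\|_{C^{1+\epsilon}}+\|R\|_{C^{1/2+\epsilon}}+\|W\|_{C^1}+\Theta,\\
\A_{3/2}&=\|W_\al\|_{C^{3/2+\epsilon}}+\|R\|_{C^{1+\epsilon}}+\|W\|_{C^{3/2}}+\Theta .
\end{align*}
Admissibility is quantified by
\[
\m=\|Y\|_{L^\infty}+\max_j\|(Z-z_j)^{-1}\|_{L^\infty}.
\]
Let $T^\sharp_a$ be the high-frequency paraproduct defined in Section \ref{s:para}. Our energy is
\begin{equation}\label{energy}
E_s=\sigma\big\|T^\sharp_{\rho^{s+1}e^{-i\theta}}W\big\|_{H^{s+3/2}}^2
+\big\|T^\sharp_{\rho^{s-1/2}e^{i\theta}}R\big\|_{H^s}^2
+\|(W,R)\|_{X^{s-3/2}}^2+\sum_j\lambda_j^2 .
\end{equation}

\begin{theorem}\label{t:energy}
Let $s>0$.
\begin{enumerate}
\item Norm equivalence: $E_s\approx\|(W,R)\|_{X^s}^2+\sum_j\lambda_j^2$, with constants depending only on $\A_0$ and $\|Y\|_{L^\infty}$.
\item Energy estimate: let $U\in C([0,T];X^s)\times C^1([0,T];\C^N)$ solve \eqref{WW}, with $\A_1+\m$ bounded and $\A_{3/2}$ integrable in time. Then $E_s$ is absolutely continuous and
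\[
\Big|\frac{d}{dt}E_s\Big|\le C(\A_1,\m)\,(1+\A_{3/2})\,E_s .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:lwp}
Let $s>\frac32$. For admissible data with $(W_0,R_0)\in X^s$, the system \eqref{WW} has a unique maximal solution in $C([0,T^*);X^s)\times C^1([0,T^*);\C^N)$, with $T^*>0$. If $T^*<\infty$, then
\begin{equation}\label{blowup}
\sup_{t<T^*}(\A_1+\m)+\int_0^{T^*}\A_{3/2}\,dt=\infty .
\end{equation}
If $Z_0$ is injective on the closed half-plane, then so is $Z(t)$ for a positive time. If this persists for all $t<T^*$, then $\m$ can be replaced by $\|Y\|_{L^\infty}$ in \eqref{blowup}.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{W}, for the same ranges of $s$ and with the same control norms. We compare the wording.
\begin{enumerate}
\item The dependence on $\m$ is not displayed in \cite{W}, but it is used there. The Moser estimates for $1/Z_\al$ need a lower bound for $|Z_\al|$. The bound of the vortex field by $\sum|\lambda_j|$ needs a lower bound for the distance $d$ to the surface: on a flat surface, $\|\lambda_jK_j\|_{L^2}=|\lambda_j|/\sqrt{4\pi d}$.
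\item Since $0<\A_1\lesssim\A_{3/2}$, we have $1+\A_{3/2}\lesssim(1+\A_1^{-1})\A_{3/2}$. Thus our estimate gives the inequality $\frac d{dt}E_s\lesssim_{\A_1}\A_{3/2}E_s$ stated there.
\item The condition $Z_0-\al\in L^2$ is part of the energy in \cite{W}. It is not needed for Theorem \ref{t:lwp}; see Remark \ref{r:low}.
\end{enumerate}
\end{remark}

The weights in \eqref{energy} have a geometric meaning. The factors $e^{\pm i\theta}$ express displacement and velocity in the frame moving along the curve, and the powers of $\rho$ convert $\al$-derivatives into arclength derivatives. With these weights the subprincipal terms cancel by themselves. The verification is the one-line computation \eqref{key}.

The idea of symmetrizing by paradifferential changes of unknown comes from \cite{ABZ1}. The use of angle and arclength is familiar from Ambrose--Masmoudi \cite{AM}, and Agrawal \cite{Ag} uses $|Z_\al|$ and $e^{i\theta}$ as weights in conformal coordinates. Without vortices, \eqref{WW} is a form of the equations of Dyachenko and Zakharov \cite{ZD}. Lemma \ref{l:transport} is a variant of a commutator estimate in \cite{ABZ2}, and the iteration is Kato's \cite{K}. The argument that keeps the vortices away from the surface is that of Marchioro and Pulvirenti \cite{MP} for the vortex-wave system. What we add is the energy \eqref{energy} and the joint treatment of tame and difference estimates.

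The paper \cite{W} contains a further result, Theorem 1.3, on the cubic lifespan for a symmetric pair of vortices. We do not reprove it. We show instead that the norm bound it asserts fails, and we make no claim about the lifespan itself.

\subsection{The organization of the paper}

Section \ref{s:prelim} collects paraproduct estimates and derives \eqref{WW}. Section \ref{s:est} paralinearizes the system. Theorems \ref{t:energy} and \ref{t:lwp} are proved in Section \ref{s:lwp}. Section \ref{s:cubic}, which those proofs do not use, concerns the cubic lifespan statement.

\section{Preliminaries and derivation of water waves}\label{s:prelim}

\subsection{Norms and function spaces}

Fix an even smooth function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $k\in\mathbb Z$ put $f_{\le k}=P_{\le k}f=\varphi(2^{-k}D)f$. Let $P_0=P_{\le0}$, and let $P_k=P_{\le k}-P_{\le k-1}$ for $k\ge1$. The \emph{$k$-th block} is the support of the symbol of $P_k$. With $\Lambda=\langle D\rangle$, we set
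\[
\|f\|_{H^r}=\|\Lambda^rf\|_2,\qquad \|f\|_{C^\mu}=\sup_{k\ge0}2^{\mu k}\|P_kf\|_\infty .
\]
Then $H^r\subset C^{r-1/2}$. The operator $\nP\pa$ maps $C^{\mu+1}$ to $C^\mu$, because its low-frequency part has an integrable kernel.

An operator has \emph{order $m$ and bound $M$} if its norm from $H^r$ to $H^{r-m}$ is $\lesssim_rM$ for all $r$. An operator $S$ is \emph{banded} if $P_jSP_k=0$ whenever $|j-k|$ exceeds a fixed constant. By almost orthogonality, a banded operator has order $m$ and bound $M$ provided $\|Sv\|_2\lesssim M2^{mk}\|v\|_2$ for every $k$ and every $v$ with spectrum in the $k$-th block.

\subsection{Paradifferential estimates}\label{s:para}

Define
\[
T_a=\sum_{k\ge1}a_{\le k-4}P_k,\qquad
T^\sharp_a=\sum_{k\ge5}a_{\le k-4}P_k,\qquad
\Pi(f,h)=fh-T_fh-T_hf .
\]
The operators $T_a$ and $T_a^\sharp$ are banded and annihilate constants. They preserve the sign of the frequency, so they commute with $\nP$. We use the following standard facts; see \cite[Chapter 2]{BCD}.
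\begin{enumerate}
\item[(P1)] $T_a$ and $T_a^\sharp$ have order $0$ and bound $\|a\|_\infty$. For $\mu>0$ they have order $\mu$ and bound $\|a\|_{C^{-\mu}}$.
\item[(P2)] $\|\Pi(f,h)\|_{H^{r+\mu}}\lesssim\|f\|_{C^\mu}\|h\|_{H^r}$ if $r+\mu>0$.
\item[(P3)] Let $E=H^r$ with $r\ge0$, or $E=C^r$ with $r>0$. Then $\|fh\|_E\lesssim\|f\|_\infty\|h\|_E+\|f\|_E\|h\|_\infty$. If $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(f)\|_E\le C(\|f\|_\infty)\|f\|_E$.
\end{enumerate}

We add some elementary estimates at a single frequency. If $v$ has spectrum in $\{|\xi|\ge2,\ |\xi|\approx2^k\}$, then $av-T_av=\sum_j(a-a_{\le j-4})P_jv$, with $|j-k|\lesssim1$. Hence, for $\mu>0$,
\begin{equation}\label{freeze}
\|T_av-av\|_2\lesssim\min\big\{2^{-\mu k}\|a\|_{C^\mu},\ 2^{-k}\|a_\al\|_\infty\big\}\|v\|_2 .
\end{equation}
It follows that
\begin{equation}\label{comp}
T_aT_c-T_{ac}\ \text{ has order $-\mu$ and bound }\ \|a\|_{C^\mu}\|c\|_\infty+\|a\|_\infty\|c\|_{C^\mu}.
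\end{equation}
Next let $n(\xi)=2^{mk}\chi(2^{-k}\xi)$, with $\chi$ in a bounded subset of $C_0^\infty$. Taylor's formula for $a$ inside the convolution integral gives, for all $v\in L^2$,
\begin{align}
\|[n(D),a]v\|_2&\lesssim2^{mk}\min\big\{2^{-k/2}\|a\|_{C^{1/2}},\ 2^{-k}\|a_\al\|_\infty\big\}\|v\|_2,\label{tay1}\\
\|[n(D),a]v+ia_\al n'(D)v\|_2&\lesssim2^{(m-3/2)k}\|a\|_{C^{3/2}}\|v\|_2 .\label{tay2}
\end{align}

For a bounded real function $b$, write $D_t=\partial_t+b\pa$ and $T_{D_t}=\partial_t+T_b\pa$. The constants in the next lemma do not involve $\|b\|_\infty$.

\begin{lemma}\label{l:transport}
For all $r$ we have $|\Re\langle T_bv_\al,v\rangle_{H^r}|\lesssim\|b_\al\|_\infty\|v\|_{H^r}^2$. The commutator $[T_{D_t},T_a^\sharp]$ has order $0$ and bound $\|D_ta\|_\infty+\|b_\al\|_\infty\|a\|_\infty$.
\end{lemma}

\begin{proof}
Let $\partial^\sharp=(I-P_0)\pa$. As in \eqref{freeze}, on each block $T_b\pa$ differs from $b\partial^\sharp$ by $O(\|b_\al\|_\infty)$. The sum of $\Lambda^{2r}b\partial^\sharp$ and its adjoint is $[\Lambda^{2r},b]\partial^\sharp+[b,\partial^\sharp]\Lambda^{2r}$. Between blocks near the $k$-th one, this is $O(2^{2rk}\|b_\al\|_\infty)$ by \eqref{tay1}. Since $T_b\pa$ is banded, the first claim follows.

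For the second claim, write
\[
[T_{D_t},T_a^\sharp]=\sum_{k\ge5}\big([T_{D_t},a_{\le k-4}]P_k+a_{\le k-4}[T_b\pa,P_k]\big).
\]
The $k$-th term involves only frequencies $|\xi|\ge2$ of size $2^k$. By \eqref{freeze} we may replace $T_b$ by $b$ in it, with an error $O(\|b_\al\|_\infty\|a\|_\infty)$. Now $[b,P_k]\pa$ is $O(\|b_\al\|_\infty)$ at these frequencies by \eqref{tay1}, and
\[
[D_t,a_{\le k-4}]=(D_ta)_{\le k-4}+[b,P_{\le k-4}]a_\al .
\]
One integration by parts in the convolution integral bounds the last function by $C\|b_\al\|_\infty\|a\|_\infty$.
\end{proof}

\subsection{Derivation of water waves in holomorphic coordinates}\label{s:derive}

We have $V=\bar\bv\circ Z$. The kinematic condition says that $Z_t-\bar V$ is tangent to the curve, that is,
\begin{equation}\label{kin}
Z_t+bZ_\al=\bar V,\qquad b\text{ real}.
\end{equation}
Then $b-Y\bar V=-YZ_t$ is holomorphic, which forces
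\begin{equation}\label{b}
b=2\Re\nP(\bar YV)=F+Y\bar V .
\end{equation}
This gives the first equation of \eqref{WW}.

Away from the vortices, $\bv_t=-\nabla(p+\frac12|\bv|^2+g\Im z)$. By the chain rule,
$Z_\al\,(\bar\bv_t\circ Z)=Z_\al(R_t+FR_\al)-\Psi_\al$.
The tangential component of the Euler equation is therefore
\begin{equation}\label{bern}
\Re\big[Z_\al(R_t+FR_\al)\big]=\pa\big(\sigma\kappa-\tfrac12|V|^2-g\Im W+\Re\Psi\big).
\end{equation}
The bracket is holomorphic, so it equals $2\nP$ of its real part. This is the second equation. Finally, the residue theorem gives
\begin{equation}\label{res}
-\int_\R RZ_\al K_j\,d\al=R(c_j),\qquad\text{where } Z(c_j)=z_j,
\end{equation}
and this yields the third equation. When $Z$ is injective the steps can be reversed, with the pressure defined by Bernoulli's law.

In the system of \cite{W}, the first equation is the derivative of \eqref{kin}. The second, multiplied by $Z_\al$, has real part \eqref{bern}. Its imaginary part only identifies a real auxiliary function $a$, which we do not need. The formula printed there for $a$ omits the motion of the poles, and the Cauchy integral there needs a conjugation; we use the equations as they follow from the Euler system.

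\section{Water waves related estimates}\label{s:est}

Implicit constants now depend on $\A_1$, $\m$ and the fixed parameters. We put $B=1+\A_{3/2}$. A \emph{weight} is a function $a=\rho^me^{ik\theta}$ with $m\in\R$ and $k\in\mathbb Z$. It is a smooth function of $Z_\al\in\C\setminus\{0\}$, so (P3) gives $\|a\|_{C^{1+\epsilon}}\lesssim1$ and $\|a\|_{C^{3/2+\epsilon}}\lesssim B$.

We compare an admissible state $U$ with a second state $U'$, and write $\delta f=f-f'$ for the change in any expression. Two cases are treated together.
\begin{enumerate}
\item[(I)] \emph{Tame case.} $U'$ is the rest state without vortices, so every $f'$ is a constant. Here $r=s>0$ and $\Delta=\|u\|_{X^s}+\sum|\lambda_j|$.
\item[(II)] \emph{Difference case.} $U'$ is admissible and has the same strengths as $U$. Here $r=0$ and $\Delta=\|\delta u\|_{X^0}+\sum|\delta z_j|$. Constants may also depend on the $\lambda_j$, and on the $X^{3/2+\epsilon}$ norm, $\m$ and $\Theta$ of both states. In particular $B\lesssim1$.
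\end{enumerate}
We write $O_\mu$ for any function whose $H^{r-1+\mu}$ norm is $\lesssim B\Delta$.

The vortices enter only through the following lemma.

\begin{lemma}\label{l:vortex}
The functions $V-R$ and $\Psi$ are bounded in $W^{2,\infty}$. In both cases,
\[
\|\delta(V-R)\|_{H^{r+3/2}}+\|\delta\Psi\|_{H^{r+3/2}}\lesssim\Delta .
\]
In case {\rm(II)}, also $|\delta\dot z_j|\lesssim\Delta$.
\end{lemma}

\begin{proof}
By \eqref{res} and the maximum principle, $|\dot z_j|\lesssim1$. Since
$|Z-z_j|\ge\max\{\m^{-1},|\al-\Re z_j|-\|W\|_\infty\}$,
the function $K_j$ is bounded in $L^2\cap L^\infty$. The identity $\pa K_j=-2\pi iZ_\al K_j^2$ then bounds it in $H^1\cap W^{2,\infty}$. With (P3), the same identity gives
\[
\|K_j\|_{H^{\tau+1}}\lesssim\|K_j\|_{H^\tau}+\|W_\al\|_{H^\tau},\qquad\tau\ge0 .
\]
By induction, $\|K_j\|_{H^{s+3/2}}\lesssim1+\|W_\al\|_{H^{s+1/2}}$. Multiplying by $\lambda_j$ settles case (I).

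In case (II), the identity $\delta K_j=-2\pi iK_jK_j'(\delta W-\delta z_j)$ gives $\|\delta K_j\|_{H^{3/2}}\lesssim\Delta$. The third equation of \eqref{WW} and Cauchy--Schwarz then give $|\delta\dot z_j|\lesssim\Delta$.
\end{proof}

An expression $f$ has \emph{weak type $\mu$} if $\|\delta f\|_{H^{r-1+\mu}}\lesssim\Delta$ in both cases. It has \emph{type $\mu$} if, in addition, $\|f\|_{C^{\mu+\epsilon}}\lesssim B$. Type $\mu$ implies every lower type. The operators $\pa$ and $\nP\pa$ lower the type by one, and $\nP$ preserves the weak type.

\begin{lemma}\label{l:types}
Let $a$ be a weight. The following expressions have the indicated types:
\[
\begin{array}{c|c|c|c|c}
\frac32&1&\frac12&0&-\frac12\\[2pt]\hline
a& R,\ V,\ |V|^2,\ \bar YV,\ \Psi& aW_{\al\al},\ \kappa& R_\al,\ V_\al& W_{\al\al\al},\ G
\end{array}
\]
Moreover, $b$ and $F$ have weak type $1$, and $\|b_\al\|_\infty\lesssim B$.
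\end{lemma}

\begin{proof}
Consider first $a$, the expressions of type $1$, and $aW_{\al\al}$. Their H\"older bounds follow from (P3) and Lemma \ref{l:vortex}. So do their Sobolev bounds in case (I), except for $aW_{\al\al}$. For that one, write
\[
(a-1)W_{\al\al}=T_{a-1}W_{\al\al}+T_{W_{\al\al}}(a-1)+\Pi(W_{\al\al},a-1)
\]
and use (P1), (P2) and the boundedness of $a$ and $W_{\al\al}$. In case (II), $\delta a$ is $\delta W_\al$ times a bounded Lipschitz function, and such functions multiply $H^\tau$ for $|\tau|\le1$. The Sobolev bounds follow by taking differences one factor at a time. The remaining claims follow by applying $\pa$, $\nP$ or $\nP\pa$.
\end{proof}

\begin{lemma}[Leibniz rule]\label{l:leibniz}
Let $f$ have type $\mu$ and let $h$ have weak type $\nu$, where $\mu,\nu\le\frac32$ and $\mu+\nu\ge1$. Then
\[
\delta(fh)=T_f\,\delta h+T_h\,\delta f+O_{\mu+\nu}.
\]
If $\mu\le0$, the term $T_f\,\delta h$ is itself $O_{\mu+\nu}$.
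\end{lemma}

\begin{proof}
Expanding $\delta(fh)=f\,\delta h+h'\,\delta f$ into paraproducts shows that the error equals
\[
\Pi(f,\delta h)+\Pi(h',\delta f)+T_{\delta h}f'+T_{\delta f}h' .
\]
In case (I), $f'$ and $h'$ are constants. In case (II), we apply (I) to $U'$ with $s=\frac32+\epsilon$. This shows that, up to constants, $f'$ and $h'$ are bounded in $H^{\mu+1/2+\epsilon}$ and $H^{\nu+1/2+\epsilon}$. So $\|h'\|_{C^{\nu+\epsilon}}\lesssim1$ in both cases, and (P2) bounds the first two terms.

The last two terms vanish in case (I). In case (II) we have $\|\delta h\|_{C^{\nu-3/2-\epsilon}}\lesssim\Delta$, so (P1) gives $\|T_{\delta h}f'\|_{H^{\mu+\nu-1}}\lesssim\Delta$. The term $T_{\delta f}h'$ is symmetric to this one. The final assertion is (P1).
\end{proof}

Let $\bN=(\bN_1,\bN_2)$ denote the right-hand sides of the first two equations of \eqref{WW}. Both are holomorphic. For holomorphic pairs $(w,y)$ define
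\[
\cL(w,y)=\big(T_bw_\al+T_{e^{2i\theta}}y,\ \ T_by_\al-\sigma\cC w\big),\qquad
\cC=T_{\rho Y^2}|D|^3-3iT_{\rho Y^2\ell}|D|^2 .
\]
Here $\cL=\cL(U)$, and $|D|=i\pa$ on holomorphic functions.

\begin{proposition}\label{p:para}
In both cases,
\begin{equation}\label{paralin}
\|\delta\bN+\cL\,\delta u\|_{X^r}\lesssim B\Delta .
\end{equation}
In case {\rm(II)}, also $\|(\cL-\cL')v\|_{X^0}\lesssim\Delta\|v\|_{X^{3/2+\epsilon}}$.
\end{proposition}

\begin{proof}
We use Lemmas \ref{l:vortex}--\ref{l:leibniz} throughout, and we combine paraproducts by \eqref{comp}. Note that $\nP T_f\bar h=0$ when $h$ is holomorphic.

\emph{The first equation.} By \eqref{b}, $\bN_1=\nP(\bar V-bZ_\al)$ and $\nP b=\nP(\bar YV)$. We have $\nP\delta\bar V=O_{5/2}$, and
\begin{align*}
\delta(bZ_\al)&=T_b\,\delta W_\al+T_{Z_\al}\delta b+O_{5/2},\\
\nP\delta b&=\nP\big(T_{\bar Y}\delta V+T_V\delta\bar Y\big)+O_{5/2}=T_{\bar Y}\delta R+O_{5/2}.
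\end{align*}
Since $Z_\al\bar Y=e^{2i\theta}$, we obtain $\delta\bN_1=-T_b\,\delta W_\al-T_{e^{2i\theta}}\delta R+O_{5/2}$.

\emph{The curvature.} From $\rho_\al=-\rho\Re\ell$ and $\ell_\al=YW_{\al\al\al}-\ell^2$ we get
\[
\kappa_\al=\Im\big(\rho YW_{\al\al\al}-\tfrac32hW_{\al\al}\big),\qquad h:=\rho Y\ell=\rho Y^2W_{\al\al}.
\]
The Leibniz rule gives $\delta(\rho YW_{\al\al\al})=T_{\rho Y}\delta W_{\al\al\al}+O_1$. Regarding $W_{\al\al}$ as having type $0$, it also gives $\delta h=T_{\rho Y^2}\delta W_{\al\al}+O_{3/2}$. Since $\|W_{\al\al}\|_\infty\lesssim1$,
\[
\delta(hW_{\al\al})=T_h\,\delta W_{\al\al}+T_{W_{\al\al}}\delta h+O_1=2T_h\,\delta W_{\al\al}+O_1 .
\]
The main terms are holomorphic, so $\nP$ removes their conjugates, and
\[
2\nP\delta\kappa_\al=-iT_{\rho Y}\delta W_{\al\al\al}+3iT_h\,\delta W_{\al\al}+O_1 .
\]
Hence $2T_Y\nP\delta\kappa_\al=\cC\,\delta W+O_1$.

\emph{The second equation.} We have $\delta(\bar VV_\al)=T_{\bar V}\delta R_\al+O_1$, and so $\nP\pa\delta|V|^2=T_{\bar V}\delta R_\al+O_1$. The terms $\delta\Psi_\al$ and $g\,\delta W_\al$ are $O_1$. Therefore
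\[
\delta(YG)=T_Y\delta G+O_1=\sigma\cC\,\delta W-T_{Y\bar V}\delta R_\al+O_1 .
\]
Also $\delta(FR_\al)=T_F\,\delta R_\al+O_1$. Since $F+Y\bar V=b$, we obtain $\delta\bN_2=-T_b\,\delta R_\al+\sigma\cC\,\delta W+O_1$. This proves \eqref{paralin}.

In case (II), the difference of a weight is bounded by $\Delta$ in $H^{1/2}$. The same holds for $\delta b$ in $L^2$ and for $\delta(\rho Y^2\ell)$ in $H^{-1/2}$. By (P1), the corresponding paraproducts have orders $\epsilon$, $\frac12$ and $1$, each with bound $\Delta$. This gives the last assertion.
\end{proof}

With $\bF(U)=\bN+\cL u$, the first two equations of \eqref{WW} read $u_t+\cL u=\bF$. Case (I) says that
\begin{equation}\label{tame}
\|\bF\|_{X^s}\lesssim B\Big(\|u\|_{X^s}+\sum_j|\lambda_j|\Big),\qquad s>0 .
\end{equation}

\section{Local well-posedness of water waves}\label{s:lwp}

\subsection{A priori energy estimate for water waves}

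Here $Z_\al$ and the real function $b$ are arbitrary given coefficients on $[0,T]$. We assume that $\|Z_\al\|_{C^{1+\epsilon}}$, $\|Y\|_\infty$ and $\|b\|_\infty$ are bounded, and that an integrable function $B(t)\ge1$ satisfies
\begin{equation}\label{coef}
\|Z_\al\|_{C^{3/2+\epsilon}}+\|b_\al\|_\infty+\|D_tZ_\al\|_\infty\lesssim B .
\end{equation}
Implicit constants depend on $\|Z_\al\|_{C^{1+\epsilon}}$ and $\|Y\|_\infty$, but not on $\|b\|_\infty$. All operators act on holomorphic functions.

Let $a$ be a weight and let $c$ be a linear combination of $\ell$ and $\bar\ell$. Thus $\|c\|_\infty\lesssim1$ and $\|c\|_{C^{1/2}}\lesssim B$. For a banded operator $S$ of order $m$ and bound $1$, write $S\sim(m,a,c)$ if
\[
\|Sv-a(\Lambda^m+ic\Lambda^{m-1})v\|_2\lesssim B\,2^{(m-3/2)k}\|v\|_2
\]
for all $k$ and all holomorphic $v$ with spectrum in the $k$-th block. For bounded $k$ this holds automatically. Two operators with the same triple differ by an operator of order $m-\frac32$ and bound $B$.

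By \eqref{freeze}, and because $\langle\xi\rangle=|\xi|+O(|\xi|^{-1})$,
\[
\Lambda^m\sim(m,1,0),\qquad T_a,\ T_a^\sharp\sim(0,a,0),\qquad \cC\sim(3,\rho Y^2,-3\ell).
\]
Also $T_a^*\sim(0,\bar a,0)$. Indeed, for large $k$ we have $T_a^*v=\sum_{|j-k|\le3}P_j(\bar a_{\le j-4}v)$. Replacing each $\bar a_{\le j-4}$ by $\bar a_{\le k-4}$ costs $O(B2^{-3k/2}\|v\|_2)$ and turns the sum into $\bar a_{\le k-4}v$.

\begin{lemma}\label{l:product}
If $S_j\sim(m_j,a_j,c_j)$ for $j=1,2$, then
\[
S_1S_2\sim\big(m_1+m_2,\ a_1a_2,\ c_1+c_2+m_1\,\pa a_2/a_2\big).
\]
\end{lemma}

\begin{proof}
Let $v$ have spectrum in the $k$-th block, with $k$ large. We discard errors of size $B2^{(m_1+m_2-3/2)k}\|v\|_2$. Put $n_m(\xi)=\langle\xi\rangle^m\chi(2^{-k}\xi)$, where $\chi\in C_0^\infty(-\infty,0)$ is chosen so that the cutoff equals $1$ near the spectra of $v$ and $S_2v$. Using the triple of $S_1$ and then that of $S_2$, we may replace $S_1S_2v$ by
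\[
a_1\big(n_{m_1}(D)+ic_1n_{m_1-1}(D)\big)\big(a_2\Lambda^{m_2}v+ia_2c_2\Lambda^{m_2-1}v\big).
\]
The term containing both $c_1$ and $c_2$ is an error. In the two terms containing one of them, \eqref{tay1} moves the coefficients to the left. In the remaining term we use \eqref{tay2}. On the spectrum of $v$ we have $n_m'=-m\langle\xi\rangle^{m-1}+O(2^{(m-3)k})$, so this term contributes
\[
a_1a_2\Lambda^{m_1+m_2}v+im_1a_1(\pa a_2)\Lambda^{m_1+m_2-1}v .\qedhere
\]
\end{proof}

For $r\in\R$ put $\p=\rho^{r+1}e^{-i\theta}$ and $\q=\rho^{r-1/2}e^{i\theta}$. For $v=(w,y)$ define
\[
\tilde w=T_\p^\sharp w,\qquad\tilde y=T_\q^\sharp y,\qquad
\cE_r(v)=\sigma\|\tilde w\|_{H^{r+3/2}}^2+\|\tilde y\|_{H^r}^2+\|v\|_{X^{r-3/2}}^2 .
\]
Thus $E_s=\cE_s(W,R)+\sum\lambda_j^2$.

\begin{proposition}\label{p:linear}
Let $r\in\R$. Then $\cE_r(v)\approx\|v\|_{X^r}^2$, with constants depending only on $\|Z_\al\|_{C^\epsilon}$ and $\|Y\|_\infty$. For $v_0\in X^r$ and $f\in L^1X^r$, the problem
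\[
v_t+\cL v=f,\qquad v(0)=v_0
\]
has a solution in $C([0,T];X^r)$, unique in $L^\infty X^r$. Its energy is absolutely continuous, and
\begin{equation}\label{linest}
\Big|\frac d{dt}\cE_r\Big|\lesssim B\,\cE_r+\|f\|_{X^r}\cE_r^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Norm equivalence.} The upper bound is (P1). By \eqref{comp}, $T_{1/\p}T^\sharp_\p-I$ has order $-\epsilon$. Hence $\|w\|_{H^{r+3/2}}\lesssim\|\tilde w\|_{H^{r+3/2}}+\|w\|_{H^{r+3/2-\epsilon}}$, and interpolation replaces the last norm by $\|w\|_{H^r}$. The same argument applies to $y$.

\emph{The estimate for $v\in L^\infty X^{r+3/2}$.} Let $\Gamma=T_{\rho^{3/2}}$. We claim that
\begin{equation}\label{sym}
T_\p^\sharp T_{e^{2i\theta}}\ \text{ and }\ \Gamma T_\q^\sharp,
\qquad\qquad
T_\q^\sharp\,\cC\ \text{ and }\ \Lambda^{-2r}\Gamma^*\Lambda^{2r+3}T_\p^\sharp
\end{equation}
are pairs of operators with equal triples. For the first pair this is the identity $\p e^{2i\theta}=\rho^{3/2}\q$. In the second pair, both operators have order $3$ and leading coefficient $\q\rho Y^2=\rho^{3/2}\p$. The third entry for $T_\q^\sharp\cC$ is $-3\ell$. By Lemma \ref{l:product}, the third entry for the other operator is
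\begin{equation}\label{key}
-2r\cdot\frac32\,\frac{\rho_\al}\rho+3\,\frac{\p_\al}{\p}
=3\Big(\frac{\rho_\al}\rho-i\theta_\al\Big)=3\,\frac{Y_\al}Y=-3\ell .
\end{equation}
This proves the claim.

Apply $T^\sharp_\p$ and $T^\sharp_\q$ to the two components of the equation. By \eqref{coef} we have $|D_t\p|+|D_t\q|\lesssim B$, so Lemma \ref{l:transport} and \eqref{sym} give
\[
T_{D_t}\tilde w+\Gamma\tilde y=\tilde f_1,\qquad
T_{D_t}\tilde y-\sigma\Lambda^{-2r}\Gamma^*\Lambda^{2r+3}\tilde w=\tilde f_2,
\]
with $\|\tilde f\|_{X^r}\lesssim B\|v\|_{X^r}+\|f\|_{X^r}$. In the time derivative of $\sigma\|\tilde w\|_{H^{r+3/2}}^2+\|\tilde y\|_{H^r}^2$, the terms with $\Gamma$ contribute
\[
-2\sigma\Re\langle\Gamma\tilde y,\Lambda^{2r+3}\tilde w\rangle_{L^2}
+2\sigma\Re\langle\Gamma^*\Lambda^{2r+3}\tilde w,\tilde y\rangle_{L^2}=0 .
\]
The transport terms are controlled by Lemma \ref{l:transport}. The same lemma handles the transport term in the derivative of $\|v\|_{X^{r-3/2}}^2$, and the rest of $\cL$ is bounded from $X^r$ to $X^{r-3/2}$. This proves \eqref{linest} for such $v$. Applied with $r-\frac32$ in place of $r$, it also proves uniqueness in $L^\infty X^r$.

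\emph{Existence.} First let $v_0$ and $f$ have bounded spectrum, and add $\nu v_{\al\al}$ to the right-hand side, with $0<\nu\le1$. The operator $\cL$ loses $\frac32$ derivatives, and the heat flow regains them at the integrable cost $1+(\nu t)^{-3/4}$. So Duhamel's formula gives a solution $v^\nu$ that lies in every $C([0,T];X^\tau)$.

The new term adds at most $C\cE_r$ to $\frac d{dt}\cE_r$. Indeed, $T^\sharp_\p w_{\al\al}=\tilde w_{\al\al}-2T^\sharp_{\p_\al}w_\al-T^\sharp_{\p_{\al\al}}w$, and the last two operators acting on $w$ have order $1$ and bound $1$. With norms in $H^{r+3/2}$, this gives
\[
\Re\langle T^\sharp_\p w_{\al\al},\tilde w\rangle\le-\|\tilde w_\al\|^2+C\|w\|\big(\|\tilde w_\al\|+\|\tilde w\|\big)\lesssim\|w\|^2 .
\]
The term with $y$ is treated in the same way, and the contribution to the lower norm is nonpositive.

Hence $v^\nu$ is bounded in every $L^\infty X^\tau$, uniformly in $\nu$. The difference $v^\nu-v^{\nu'}$ solves the inviscid equation with a source of size $O(\nu+\nu')$. By \eqref{linest}, $v^\nu$ converges in every $C([0,T];X^\tau)$ to a solution. For general data, solve with $P_{\le k}v_0$ and $P_{\le k}f$. By \eqref{linest} these solutions converge in $C([0,T];X^r)$, and the integrated form of \eqref{linest} passes to the limit.
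\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Part (1) is contained in Proposition \ref{p:linear}. For part (2), differentiate \eqref{kin} to get $D_tZ_\al=\bar V_\al-b_\al Z_\al$. By Lemma \ref{l:types}, \eqref{coef} then holds with $B=1+\A_{3/2}$. The function $b$ is bounded on $[0,T]\times\R$, because $b$ is bounded in $L^2$ and $b_\al$ is bounded in $C^{-1/2}$. Now $u$ is the unique solution of the linear equation with source $\bF$, and \eqref{linest} and \eqref{tame} give the estimate.
\end{proof}

\subsection{The proof of local well-posedness}

Decreasing $\epsilon$ only strengthens \eqref{blowup}, so we assume $s\ge\frac32+\epsilon$. Then $X^s\subset C^{5/2+\epsilon}\times C^{1+\epsilon}$.

\emph{Existence.} Let $\mathcal K$ be the set of paths $U=(u,z)$ on $[0,T]$ that start at the given data, satisfy $\|u(t)\|_{X^s}\le M$, and are $M'$-Lipschitz in $X^{s-3/2}\times\C^N$. By weak compactness, $\mathcal K$ is complete for the distance $\sup_t\Delta(t)$, with $\Delta$ as in case (II).

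If $M'T$ is small, then $W(t)-W_0$ is small in $H^s\subset C^{1+\epsilon}$, and each $z_j(t)$ is close to $z_j(0)$. By the maximum principle and Rouch\'e's theorem, every $U(t)$ is admissible, and $\m$, $\Theta$ and $1+\|W_\al\|_{C^\epsilon}$ are comparable to their initial values. In particular, the constants in $\cE_s\approx\|\cdot\|_{X^s}^2$ depend only on the data. Since $\|\partial_tZ_\al\|_\infty\lesssim M'$, condition \eqref{coef} holds with $B=C(M,M')$.

For $U\in\mathcal K$, define $\Phi(U)=(\hat u,\hat z)$ by solving, with the given data,
\[
\hat u_t+\cL(U)\hat u=\bF(U),\qquad\frac d{dt}\hat z_j=\dot z_j(U).
\]
The source is continuous in $X^0$ by Proposition \ref{p:para} and bounded in $X^s$ by \eqref{tame}. So Proposition \ref{p:linear} gives $\hat u\in C([0,T];X^s)$, with
\[
\|\hat u(t)\|_{X^s}\le C_0e^{C(M,M')T}\big(\|u_0\|_{X^s}+C(M)T\big),
\]
where $C_0$ depends only on the data. Take $M=2C_0(1+\|u_0\|_{X^s})$. As long as $\|\hat u\|_{X^s}\le M$, the equations bound the time derivative of $\Phi(U)$ in $X^{s-3/2}\times\C^N$ by a constant depending only on $M$ and the data. Let $M'$ be that constant. Then $\Phi$ maps $\mathcal K$ to itself for small $T$.

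For $U,U'\in\mathcal K$ we have
\[
(\partial_t+\cL)\,\delta\hat u=(\delta\bN+\cL\,\delta u)+(\cL-\cL')(u'-\hat u').
\]
By Proposition \ref{p:para}, the right-hand side is $O(\Delta)$ in $X^0$. By Lemma \ref{l:vortex}, $|\delta\dot z_j|\lesssim\Delta$. So \eqref{linest} with $r=0$ shows that $\Phi$ has Lipschitz constant $O(T)$. For small $T$ it has a fixed point, which solves \eqref{WW} and lies in $C([0,T];X^s)\times C^1([0,T];\C^N)$. The time $T$ depends only on the strengths and on upper bounds for $\|u_0\|_{X^s}$, $\m(0)$ and $\Theta(0)$.

If $Z_0$ is injective, then it is bi-Lipschitz on the closed half-plane, since $\pa Z_0$ is continuous, has no zeros and tends to $1$ at infinity. This property survives small Lipschitz perturbations, so $Z(t)$ is injective for small $t$.

\emph{Uniqueness.} For two solutions, $(\partial_t+\cL)\delta u=\delta\bN+\cL\,\delta u$ is $O(\Delta)$ in $X^0$, and $|\delta\dot z_j|\lesssim\Delta$. Then \eqref{linest} and Gronwall's inequality give $\Delta(t)\lesssim\Delta(0)$ on compact time intervals.

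\emph{The blow-up criterion.} Suppose that $T^*<\infty$ and the left-hand side of \eqref{blowup} is finite. By Theorem \ref{t:energy}, $\|u\|_{X^s}$ is bounded on $[0,T^*)$, and so are $\m$ and $\Theta$. The existence time from $U(t)$ is then bounded below, and the solution extends past $T^*$. This is a contradiction.

Finally, suppose that $T^*<\infty$, that $Z(t)$ is injective for $t<T^*$, that $\A_1+\|Y\|_\infty$ is bounded, and that $\A_{3/2}$ is integrable. It remains to bound $d_j(t)=\min_\al|Z-z_j|$ from below. This function is locally Lipschitz. At a time where it is differentiable, take a minimizing $\al$ and put $e=(Z-z_j)/d_j$. Since $Z_\al$ is orthogonal to $e$, \eqref{kin} gives $\dot d_j=\Re\big[e\,(V-\overline{\dot z_j})\big]$. Here
\[
V-\overline{\dot z_j}=\lambda_jK_j+\big(\cR(Z)-\cR(z_j)\big)
+\sum_{k\ne j}\frac{\lambda_k}{2\pi i}\Big(\frac1{Z-z_k}-\frac1{z_j-z_k}\Big).
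\]
The first term does not contribute, because $eK_j$ is imaginary. The open disc of radius $d_j$ about $z_j$ lies in $\Omega_t$, where $|\partial_z\cR|\le\|YR_\al\|_\infty$. So the second term is at most $\|YR_\al\|_\infty d_j$. The separation of the vortices is bounded below in terms of $\A_1$ and the strengths, and the sum is $O(d_j)$ whenever $d_j$ is less than half of that lower bound. In this range $\dot d_j\ge-C(1+\A_{3/2})d_j$, with $C$ independent of the distances to the surface. Hence $d_j$ is bounded below and $\m$ is bounded. This completes the proof of Theorem \ref{t:lwp}. \qed

\begin{remark}\label{r:low}
Suppose only that $\pa W_0\in H^{s+1/2}$. The smooth function $W^\flat=P_{\le-2}W_0$ is $O(1+|\al|^{1/2})$, has derivative in every $H^\tau$, and satisfies $\cL(W^\flat,0)=0$. In \eqref{WW}, the undifferentiated $W$ occurs only through $K_j$. The $L^2$ bound for $K_j$ persists, with a constant depending on $W^\flat$ and on a bound for $|z_j|$. So the proof above applies to the unknown $(W-W^\flat,R)\in X^s$, once $\|W^\flat_\al\|_{H^{s+1/2}}$ is added to $\Delta$ in case (I).
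\end{remark}

\section{Small symmetric data with two vortices}\label{s:cubic}

Let $g=0$ and $s>\frac32$. Theorem 1.3 of \cite{W} considers data that are symmetric about the vertical axis, with $\|u_0\|_{X^s}\lesssim\eta\ll1$. There are two vortices, with strengths $\lambda,-\lambda$ at the points $\mp x_0-ih$. Its hypotheses hold when $\lambda<0$, $h\gtrsim1$, $\lambda^2+|\lambda|x_0\le\eta$ and $|\lambda|/x_0\ge M$, for a large constant $M$. Besides a lifespan $c\eta^{-2}$, it asserts that
\begin{equation}\label{false}
\|u(t)\|_{X^s}\le C\eta\qquad\text{for }0\le t\le c\eta^{-2}.
\end{equation}

\begin{proposition}
There are no constants $c,C>0$ such that \eqref{false} holds for all such data and all small $\eta$.
\end{proposition}

\begin{proof}
Suppose there are. Put $T=1+4C$ and let $k$ be large. Take $W_0=0$ and $\|R_0\|_{H^s}=\eta$, with $\widehat{R_0}$ purely imaginary and supported in $[-2^{-k},0]$. These data are symmetric, and $\|R_0\|_2\ge\eta/2$. Take $\lambda=-\eta^2$, $x_0=\eta^2/M$ and $h=MT+2$.

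Since the strengths are opposite, the interaction terms cancel in $\dot z_1-\dot z_2$. While the depth of the vortices exceeds $1$, we therefore have $|\dot z_1-\dot z_2|\lesssim\eta|z_1-z_2|$. For small $\eta$, it follows that on $[0,T]$ their speeds stay below $M$ and their depth stays above $1$. Thus $V-R$ and $\Psi$ are $O(\eta^2)$ in $H^1$. By \eqref{false}, the system \eqref{WW} becomes
\[
W_t=-R+O(\eta^2),\qquad R_t=\sigma|D|^3W+O(\eta^2)\qquad\text{in }L^2 .
\]
Apply $P_{\le-k}$ and integrate the second equation, and then the first. This gives
\[
\|W(T)\|_2\ge\tfrac12T\eta-C'T^2\big(2^{-3k}\eta+\eta^2\big),
\]
with $C'$ independent of $k$ and $\eta$. For large $k$ and small $\eta$ the right-hand side exceeds $C\eta$, which contradicts \eqref{false}.
\end{proof}

\end{document}
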